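# Bordered HF⁻ with torus boundary, by way of the Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipshitz, Ozsváth and Thurston associate a weighted $A_\infty$-module to a bordered 3-manifold with torus boundary. It specializes to $\widehat{CFA}$ at $U=0$. We give a shorter construction of this module and a shorter proof of its invariance. Boundary degenerations are computed by the maximum principle on the Jacobian, only translation-invariant almost complex structures are used on the strip, and no α-curve is ever handleslid.

## 1. Introduction

Heegaard Floer theory assigns to a closed 3-manifold a module $HF^-$ over $\mathbb F[U]$, where $\mathbb F=\mathbb F_2$. Putting $U=0$ in the chain complex gives the simpler group $\widehat{HF}$ [OS04]. Bordered Floer homology [LOT18] computes the simpler group by cutting the manifold along a surface. When the surface is a torus, Lipshitz, Ozsváth and Thurston have lifted the ingredients of that theory to the minus version. They construct

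- a weighted algebra $\mathcal A_-$ for the torus [LOT21], and
- a weighted module $CFA^-(Y)$ over $\mathcal A_-$ for each bordered 3-manifold $Y$ with torus boundary [LOT23].

This paper reproves the existence and invariance of the module. We first recall the algebra, and then state the theorems and describe how the proof differs from the original.

### 1.1. The torus algebra

A *weighted algebra* has operations $\mu_n^w$ for $n,w\ge0$, with $\mu_0^0=0$, such that the sums $\sum_w t^w\mu_n^w$ satisfy the curved $A_\infty$ relations. Weighted modules, homomorphisms and homotopies are defined in the same way. Their components are written $m^w_{1+n}$, $f^w_{1+n}$, and so on. All of these objects are strictly unital.

Take two circles in the torus that cross once, at $p$, and call their union the *grid*. The four quadrants at $p$ are $\rho_1,\dots,\rho_4$. A *chord* is a product $\rho=\rho_i\rho_{i+1}\cdots\rho_j$, with indices modulo 4, and $|\rho|$ denotes its length. The algebra $\mathcal A_-$ is free over $\mathbb F[U]$ on the chords and two idempotents, one for each circle. The operation $\mu_2^0$ is concatenation, and $\mu_0^1$ is the sum of the four chords of length 4.

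A *tiling* is an orientation-preserving map from a disk to the torus that sends the boundary into the grid and is an immersion except at the boundary preimages of $p$. These points are its *corners*, and the angle swept out at each is a chord. The corners cut the boundary into edges, one of which is distinguished as the *root*. We take tilings up to reparametrization.

Suppose that a tiling has degree $d$, has $w$ interior preimages of $p$, and has corners $\rho^1,\dots,\rho^n$, read from the root. It contributes

- $U^d\iota$ to $\mu_n^w(\rho^1,\dots,\rho^n)$, where $\iota$ is the idempotent of the root;
- $U^d\sigma$ to $\mu_n^w(\sigma\rho^1,\rho^2,\dots,\rho^n)$, for each chord $\sigma$ with $\sigma\rho^1\ne0$; and
- $U^d\sigma$ to $\mu_n^w(\rho^1,\dots,\rho^{n-1},\rho^n\sigma)$, for each chord $\sigma$ with $\rho^n\sigma\ne0$.

The first contribution is *centered* and the other two are *extended*. There are no further operations [LOT21, Section 3].

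### 1.2. The type A module

Let $\mathcal H$ be a bordered Heegaard diagram for $Y$, with the puncture $p$ filled in. Let $\mathcal M(\mathbf x,\mathbf y;\vec\rho,w)$ be the set of rigid holomorphic strips from $\mathbf x$ to $\mathbf y$ that have corners $\vec\rho=(\rho^1,\dots,\rho^n)$ at $p$ and cover $p$ a total of $w$ times in their interior. Put

$$m^w_{1+n}(\mathbf x,\rho^1,\dots,\rho^n)=\sum_{\mathbf y}\#\mathcal M(\mathbf x,\mathbf y;\vec\rho,w)\;U^{w+z(\vec\rho)}\,\mathbf y. \tag{1.1}$$

Here $z(\vec\rho)$ counts the occurrences of $\rho_4$, so the exponent is the multiplicity of the strip at the basepoint. Each count is the eventual value along a sequence of almost complex structures that are increasingly stretched along the α-circles (Section 5.1).

**Theorem 1.1.** *If $\mathcal H$ is provincially admissible, then Formula (1.1) makes the free $\mathbb F[U]$-module on the generators into a unital weighted module $CFA^-(\mathcal H)$ over $\mathcal A_-$, with $U$-equivariant operations. It is a direct sum of modules $CFA^-(\mathcal H,\mathfrak s)$ over $\mathfrak s\in\mathrm{spin}^c(Y)$. Its $U=0$ specialization is homotopy equivalent to $\widehat{CFA}(\mathcal H)$.*

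**Theorem 1.2.** *The unital, $U$-equivariant homotopy type of $CFA^-(\mathcal H,\mathfrak s)$ depends only on the bordered manifold $Y$ and on $\mathfrak s$.*

These are the main theorems of [LOT23], and the module is the same up to homotopy equivalence (Remark 5.6). The gradings and the type $D$ module, which are added afterwards in that paper, are not revisited here.

Four changes shorten the proof.

1. When the α-circles are stretched, the maximum principle confines all boundary degenerations to a slab in the Jacobian. There they are small perturbations of lifted tilings. This replaces an induction on the genus and a study of non-split complex structures.
2. The coefficients in (1.1) lie in a finite field, so they converge along a subsequence. This replaces the coherent families of almost complex structures over the associaplex. It also makes $U$-equivariance automatic, so no auxiliary algebra is needed.
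3. Chords are treated as vanishing orders. We need neither curves at east infinity nor an embedded index formula, and all the new gluing results come from one use of the implicit function theorem.
4. Handleslides of α-curves are traded for β-moves and a slightly more general stabilization. This removes the hardest part of the invariance proof.

No result of [LOT23] is used outside Remark 5.6. The general facts about holomorphic curves that we import are stated in Sections 2.1 and 3.2.

### Related work

To our knowledge, [LOT23] contains the only earlier proof. The moduli spaces and the list of their ends come from that paper. So do the idea of stabilizing at two points and the observation that one almost complex structure suffices modulo a fixed power of $U$. Building an $A_\infty$ structure from finite-order approximations is familiar from [FOOO09].

Ozsváth and Szabó used the Abel–Jacobi map to study bubbling in symmetric products [OS04, Section 3]. Our slab is a neighborhood of an iterated vanishing cycle in the sense of Perutz [Per07]. Stretching along attaching circles to exclude ordinary boundary degenerations also appears in [Che26]. Gluing by matching boundary values follows [RRS08, Sim14], and the chart in Section 5.3 is in the spirit of [Ran05]. Lemma 2.2 is a geometric form of the Tietze transformations.

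Zemke [Zem21] and Hanselman [Han23] approach the minus theory for torus boundary through surgery formulas and immersed curves, respectively. We do not use their constructions.

## 2. Background

### 2.1. Topological preliminaries

We work on the closed Heegaard surface $\Sigma$, of genus $g$. The α-arcs close up to circles $\alpha_1,\alpha_2$ crossing at $p$, and we again call their union the grid. There are also circles $\alpha^c_1,\dots,\alpha^c_{g-1}$ and $\beta_1,\dots,\beta_g$. The basepoint lies in the quadrant $\rho_4$.

A domain is *provincial* if it vanishes in all four quadrants. A diagram, or a triple diagram, is *provincially admissible* if every nonzero provincial periodic domain has coefficients of both signs. In that case only finitely many non-negative domains have given endpoints and given multiplicities in the quadrants [LOT18, Chapter 4].

Two diagrams are *β-equivalent* if they differ by isotopies and handleslides of the β-curves in $\Sigma\setminus p$. This happens exactly when their β-curves determine the same handlebody [OS04, Sections 2 and 7].

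We use the following facts [JTZ21, Section 9], applied with basepoints on the two sides of $\alpha_i$ at $p$.

- Given provincially admissible, β-equivalent diagrams with curves $\beta$ and $\beta'$, winding produces an equivalent system $\beta''$ such that $(\alpha,\beta,\beta'')$ and $(\alpha,\beta'',\beta')$ are provincially admissible.
- For such a triple, count the triangles that avoid $p$ and have one input a cycle representing the top class of $\widehat{HF}(\#^gS^1\times S^2)$. The resulting map is a quasi-isomorphism.

**Definition 2.1.** Let $\gamma$ be an embedded arc in $\Sigma\setminus(\beta\cup p)$ whose ends are off the α-curves. It may cross the α-curves. The *stabilization along $\gamma$* attaches a tube at the ends of $\gamma$. The meridian of the tube is $\alpha_g^c$, and $\beta_{g+1}$ is $\gamma$ closed up along the tube.

The circle $\alpha^c_g$ meets only $\beta_{g+1}$, and meets it once. So the generators of the two diagrams correspond bijectively.

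**Lemma 2.2.** *Any two provincially admissible diagrams for $Y$ are connected, through provincially admissible diagrams, by diffeomorphisms, β-equivalences, stabilizations along arcs, and their inverses.*

*Proof.* The diagrams are related by isotopies, handleslides and ordinary stabilizations [LOT18, Proposition 4.10]. An α-isotopy is a β-isotopy followed by a diffeomorphism. An ordinary stabilization is a stabilization along a short arc. It remains to treat the slide of an α-curve over an α-circle $c$.

Write $Y$ as the union of a collar of $\partial Y$, a 1-handle for each α-circle, and the β-handlebody. Let $Y_0$ be the union of the β-handlebody and the 1-handle belonging to $c$, and let $e\subset Y_0$ be the core of that handle. The slide amounts to keeping the other α-curves fixed on $\partial Y_0$ and dragging one end of $e$ across one of them. We may take the resulting arc $e'$ to be disjoint from $e$. Then $e$ and $e'$ are opposite sides of an embedded rectangle in $Y_0$ whose other two sides lie in $\partial Y_0\setminus p$.

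Drill out both arcs, and use both meridians as α-circles. In the complement of $e$, the rectangle shows that $e'$ is parallel to an arc $\gamma$ on the Heegaard surface. Isotope the β-curves off $\gamma$. Drilling out $e'$ is then the stabilization of the first diagram along $\gamma$. By symmetry, the same drilled manifold carries a stabilization of the second diagram. The two stabilizations have the same surface, α-curves and handlebody, so they are β-equivalent.

Finally, before each stabilization, wind the β-curves in the complement of $\gamma$ to make the diagram provincially admissible [OS04, Section 5]. Its stabilization is then provincially admissible too. Indeed, intersecting with $\alpha_g^c$ shows that $\beta_{g+1}$ does not occur in the boundary of a periodic domain. So a nonzero provincial periodic domain descends to a nonzero one in the original diagram. ∎

### 2.2. Two algebraic reductions

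Let $\bar{\mathcal A}=\mathcal A_-/(U-1)$.

**Lemma 2.3.** *Multiplying each component with weight $w$ and inputs $a_1,\dots,a_n$ by $U^{w+\sum z(a_i)}$ turns modules, homomorphisms and homotopies over $\bar{\mathcal A}$ into $U$-equivariant ones over $\mathcal A_-$.*

*Proof.* If $U^db$ occurs in $\mu_n^w(a_1,\dots,a_n)$, then $d+z(b)=w+\sum z(a_i)$. For a tiling, this follows by computing the degree in the quadrant $\rho_4$. For $\mu_2^0$ and $\mu_0^1$ it is clear. Hence all terms in a given relation acquire the same power of $U$. ∎

From now on we work over $\bar{\mathcal A}$, with finite-dimensional modules. The *energy* of $(\vec\rho,w)$ is $4w+\sum|\rho^i|$. There are finitely many pairs of energy at most $E$, and the relations for these pairs involve only components of energy at most $E$.

A unital system of operations is an *$E$-module* if it satisfies the module relations in energy at most $E$. An *$E$-equivalence* between two systems is a unital family $f$ that satisfies the homomorphism relations in that range and for which $f_1^0$ is a quasi-isomorphism. A composite of $E$-equivalences is an $E$-equivalence.

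**Lemma 2.4.**

1. *A sequence of $E_n$-modules on a fixed vector space, with $E_n\to\infty$, has a subsequence in which every coefficient is eventually constant. The limit is a weighted module.*
2. *Let $M$ and $M'$ be weighted modules. If there is an $E$-equivalence $M\to M'$ for every $E$, then $M$ and $M'$ are homotopy equivalent.*

*Proof.* There are countably many coefficients, each in $\mathbb F_2$, and each relation involves finitely many of them. So (1) is a diagonal argument.

In (2), the same argument gives a homomorphism $f$ such that $f_1^0$ is a quasi-isomorphism. Let $h$ be an idempotent-linear contraction of the cone of $f_1^0$. Regard $h$ as a morphism from the cone of $f$ to itself with no other components. Then $dh=1+N$, where $N$ is a cycle that vanishes in energy zero. The power $N^k$ vanishes in energy below $k$. So $1+N$ is invertible, its inverse is a cycle, and $1=d\big(h(1+N)^{-1}\big)$. Thus the cone is contractible, and $f$ is a homotopy equivalence. ∎

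## 3. Moduli spaces of holomorphic curves

The goal of this section is Theorem 3.4, which lists the ends of the one-dimensional moduli spaces. It assumes certain properties of boundary degenerations. These are stated in Section 3.3 and established in Section 4.

### 3.1. Definitions

In $X=\mathrm{Sym}^g(\Sigma)$, consider the torus $T_\beta$, the tori $T_i=\alpha_i\times\alpha_1^c\times\dots\times\alpha^c_{g-1}$, and

$$L=T_1\cup T_2,\qquad P=T_1\cap T_2,\qquad D=p+\mathrm{Sym}^{g-1}(\Sigma).$$

Fix *collars* as follows. Identify a neighborhood $V$ of the grid with a neighborhood of the coordinate circles in the square torus. Identify a neighborhood of each $\alpha^c_k$ with an annulus around $|y_k|=1$. A complex structure on $\Sigma$ is *standard* if these identifications are holomorphic. Standard structures form a connected space. Near $L$, the space $X$ is then a product, with coordinates $x\in V$ and $y_1,\dots,y_{g-1}$. Let $\zeta$ be the flat coordinate at $p$, so that the grid is $\{\zeta^2\in\mathbb R\}$ there.

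A *datum* $J$ is a path $j_s$, $s\in[0,1]$, of complex structures on $\Sigma$. We require all $j_s$ to be standard near $p$, and the path to be constant near $s=1$, with a standard value $j_1$. A datum defines a translation-invariant almost complex structure on $\Sigma\times[0,1]\times\mathbb R$.

A *strip* is a holomorphic curve in this space, with no component in a fiber, whose fibers define a map $u:[0,1]\times\mathbb R\to X$. This map must send the β-edge $s=0$ to $T_\beta$, send the α-edge $s=1$ to $L$, and converge to generators at the ends. Near the α-edge, $u$ is an ordinary holomorphic map to $\mathrm{Sym}^g(\Sigma,j_1)$.

An *α-disk* is a nonconstant $j_1$-holomorphic disk in $X$ with boundary on $L$. A *β-disk* is a nonconstant $j_0$-holomorphic disk with boundary on $T_\beta$.

Use an upper half-plane coordinate $\tau$ near the α-edge. At a boundary point $q$ with $u(q)\in D$, the function $\zeta^2$ extends by reflection. Therefore

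$$\zeta=c\,(\tau-q)^{a/2}e^{h(\tau)}, \tag{3.1}$$

where $c^4=1$, $a$ is a positive integer, and $h$ is holomorphic and real on the real axis. We call $q$ a *corner*. Its angle is a chord of length $a$.

The *type* of $u$ is the sequence $\vec\rho$ of its corners together with its interior intersection number $w$ with $D$. The type determines the multiplicities of $u$ in the four quadrants, and their sum is the energy. So strips of a given type have finitely many possible domains, and hence bounded area. The same terms apply to α-disks not contained in $D$.

### 3.2. Expected dimensions and general facts

The real determinant lines of the tori trivialize $(\det TX)^{\otimes4}$ along them. The trivializations from $T_1$ and $T_2$ agree along $P$. Let $\operatorname{mas}(u)$ be half of the relative Chern number, with the usual correction at the generators. This extends the Maslov index, and it is additive under Gromov convergence. On a sphere or β-disk with domain $k[\Sigma]$ it equals $2k$, and $k\ge1$ [OS04, Section 3].

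In (3.1), use $h$ and $q$ as the unknowns. Passing from $\zeta$ to $h$ makes the boundary condition smooth and lowers the Maslov index by $a/2$. The position $q$ adds one parameter. So strips of a given type have expected dimension

$$\operatorname{ind}(u)=\operatorname{mas}(u)+\nu(u),\qquad \nu(u)=\sum_i\Big(1-\frac{|\rho^i|}2\Big).$$

For α-disks modulo reparametrization, the expected dimension is $g-3+\operatorname{mas}+\nu$.

We use three standard facts, for strips and likewise for triangles.

**(A1) Transversality** [Lip06, Sections 3, 4 and 13; LOT18, Chapter 5]. For generic $J$, nonconstant strips have index at least 1. Those of index at most 2 are embedded and transversally cut out. For triangles these bounds are 0 and 1. Embeddedness holds because each double point lowers the dimension by 2. The perturbation may be supported away from the edges, from $p$, and from prescribed small disks off the curves. In particular, the lengths of the corners play no part in the argument.

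**(A2) Compactness** [IS00]. For convergent data, a sequence of strips of one type has a subsequence that Gromov converges in $X$. The limit is a broken strip with trees of spheres, α-disks and β-disks attached. The cited theorem allows corners. It also allows merely continuous almost complex structures, which is what a varying $j_s$ induces on the symmetric product [Ush04, Section 2]. When a neck of $\Sigma$ is stretched, we use instead the compactness theorem of [BEHWZ03], as in [Lip06, Section 12].

**(A3) Gluing at generators** [Lip06, Appendix A]. A transversally cut out two-story building is the limit of exactly one end of the glued moduli space. This gluing takes place far from the corners.

For generic $J$, we write $\mathcal M(\mathbf x,\mathbf y;\vec\rho,w)$ for the set of strips of index 1 and type $(\vec\rho,w)$, modulo translation.

### 3.3. Good complex structures

**Definition 3.1.** A standard complex structure is *$E$-good* if the following hold.

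- **(G1)** No nonconstant sphere meets $L$ or an α-disk.
- **(G2)** Every α-disk has $\operatorname{mas}=0$ and is not contained in $D$. If its energy is at most $E$, then $\nu\ge2$.
- **(G3)** Fix a type with $\nu=2$ and energy at most $E$. The α-disks of that type are transversally cut out. Their moduli space is a disjoint union of tori $\mathcal N_\Gamma$, one for each tiling $\Gamma$ of that type. Evaluation at any corner is a diffeomorphism $\mathcal N_\Gamma\to P$. Evaluation along any open edge is a diffeomorphism from $\mathcal N_\Gamma\times(\text{edge})$ to the corresponding $T_i\setminus P$.

A datum is *$E$-good* if $j_1$ is. It is *clean* if it has no β-disks and no generator lies on a nonconstant $j_s$-holomorphic sphere for any $s$.

### 3.4. Gluing

Cut a curve along circles or semicircles that avoid its branch points and near which $J$ is split. Describe each piece by a Sobolev map satisfying the Cauchy–Riemann equation, or by holomorphic functions. Require the boundary values to match. Nearby curves are then the zeros of a $C^1$ map $\Phi$ between Banach spaces. By the Mayer–Vietoris argument, $d\Phi$ has the same kernel and cokernel as the linearized operator of the whole curve.

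We will let the matching formulas depend on a parameter $\lambda\ge0$, in such a way that $\Phi_\lambda$ and $d\Phi_\lambda$ are continuous. If $d\Phi_0$ is invertible at a zero, the implicit function theorem gives a unique nearby zero for each small $\lambda$, depending continuously on $\lambda$. We call this *patching*.

**Proposition 3.2.** *Let $J$ be generic and $E$-good. Each configuration below, of total energy at most $E$, is the limit of exactly one end of a moduli space of index 2 strips modulo translation.*

- **(e1)** *A building of two index 1 strips.*
- **(e2)** *An index 1 strip with a factorization $\rho\rho'$ of one of its corners. The glued strips have two corners $\rho,\rho'$ in its place.*
- **(e3)** *An index 1 strip with a chosen corner of length 4. The glued strips have an interior intersection with $D$ in its place.*
- **(e4)** *An index 1 strip with a corner $\sigma$, joined there to a corner $\rho$ of an α-disk with $\nu=2$, together with a nonzero product $\rho\sigma$ or $\sigma\rho$. The glued strips have the other corners of the disk, followed by $\rho\sigma$ or preceded by $\sigma\rho$.*
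- **(e5)** *A constant strip with an α-disk attached that has $\nu=2$.*

*The analogues of (e1)–(e4) hold for triangles.*

*Proof.* Case (e1) is (A3). In the other cases, let $q$ be the point of the α-edge in question. For a strip, fix $q$ by translation. For a triangle, let $q$ be one of the unknowns. Cut out a small half-disk around it.

For (e2) and (e3), replace (3.1) on the half-disk by

$$\zeta=c\,(\tau-q)^{|\rho|/2}(\tau-q-\lambda)^{|\rho'|/2}e^h
\qquad\text{or}\qquad
\zeta=c\,\big((\tau-q)^2+\lambda^2\big)e^h .$$

On the semicircle these formulas are continuous in $\lambda$, and at $\lambda=0$ they reduce to (3.1). Patching gives an arc of solutions. Conversely, for any nearby curve of the glued type, the zeros of $\zeta$ determine $q$ and $\lambda$. The remaining function $h$ is controlled by its values on the semicircle. So that curve lies on the arc.

For (e4) and (e5), parametrize the α-disk by a half-plane with coordinate $\tau'$. Put the attaching point at $\infty$ and two other corners at $0$ and $1$. Join the domains by $\tau-q=\varepsilon\tau'$. Between a small semicircle in $\tau$ and a large semicircle in $\tau'$ lies a half-annulus.

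By reflection and Laurent expansion, a holomorphic function on this half-annulus that is real on the real axis is uniquely a sum

$$h^+(\tau)+h^-(\tau').$$

Here $h^+$ is holomorphic inside the outer semicircle, $h^-$ is holomorphic outside the inner one, and $h^-(\infty)=0$. As $\varepsilon\to0$, the boundary values of the sum tend to $h^+(\tau)$ on the outer semicircle and to $h^+(q)+h^-(\tau')$ on the inner one. Write each $-i\log y_k$ in this form.

In case (e5), do the same with the coordinate along $\alpha_i$, and take $\lambda=\varepsilon$. The system at $\lambda=0$ describes a strip and a disk that agree at the node. Its linearization is invertible, because the operator of a constant strip is invertible and evaluation along an edge is a diffeomorphism by (G3).

In case (e4), let $a=|\sigma|$ and $b=|\rho|$. Introduce a further real unknown $\kappa$, and put

$$\zeta=c\,(\tau-q\mp\lambda)^{(a+b)/2}(\tau-q)^{-b/2}e^{h^++h^-},
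\qquad
\varepsilon=\lambda^{(a+b)/b}e^{-2\kappa/b}.$$

The sign determines on which side of the disk the corner of length $a+b$ lies, and so selects $\rho\sigma$ or $\sigma\rho$. As $\lambda\to0$ we have $\varepsilon/\lambda\to0$. The outer and inner boundary values of $\zeta$ therefore tend to

$$c\,(\tau-q)^{a/2}e^{h^+(\tau)}
\qquad\text{and}\qquad
c'\,(\tau')^{-b/2}e^{\kappa+h^+(q)+h^-(\tau')},$$

where $c'^4=1$. These are the forms (3.1) for the strip and for the disk. Since $\kappa$ is free, the only matching condition left is that the two corners map to the same point of $P$. By (G3), the linearization is invertible. So patching applies in both cases.

Conversely, suppose a sequence of curves converges to the configuration. The positions of their corners determine $q$, $\varepsilon$ and $\lambda$, and they have the stated form on the half-annulus. Convergence on the outer semicircle gives convergence of $h^+$. Convergence on the inner semicircle then gives convergence of $h^-$ and $\kappa$. So the curves eventually lie on the patched arc. ∎

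### 3.5. Compactness and the codimension-1 boundary

Let $u_n$ be strips of fixed type and index and of energy at most $E$. Suppose their data converge to an $E$-good datum, and take a limit as in (A2).

A *cluster* is a connected component of the preimage of $D$ in the limit that meets the α-boundary. By (G1) and (G2), a cluster is a point or a union of constant components, and it maps to $P$. For a cluster $Z$, let $n_Z$ be the number of corners of $u_n$ that converge to $Z$. Let $w_Z$ be the number of interior intersections with $D$ that converge to $Z$.

For an α-disk $v$ in the limit, put $e_v=1$ if the node leading from $v$ toward the strip maps to $P$. Otherwise put $e_v=0$. Let $k[\Sigma]$ be the total domain of the spheres and β-disks.

**Lemma 3.3.** *We have*

$$\operatorname{ind}(u_n)=\sum_{\text{stories}}\operatorname{ind}
+\sum_v\big(\nu(v)-e_v\big)+\sum_Z(n_Z+2w_Z-1)+2k. \tag{3.2}$$

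*Each term of the second sum is at least 1, and each term of the third is at least 0.*

*Proof.* Suppose $d_Z$ corners of nonconstant components lie on $Z$. Surround each by a small semicircle. Apply the argument principle to $\zeta^2\circ u_n$ on the double of the region that they cut out. This gives

$$4w_Z+\sum_{\text{corners of }u_n\text{ near }Z}|\rho|\;=\sum_{\text{limit corners on }Z}|\rho| . \tag{3.3}$$

The right side is positive, so $n_Z+2w_Z\ge1$. Moreover, the contribution to $\nu$ of the corners on the left exceeds that of the corners on the right by $n_Z+2w_Z-d_Z$.

The limit is a tree. Of the $d_Z$ components at $Z$, exactly one lies on the side of the strip. Hence $\sum_Z(d_Z-1)=\sum_v e_v$. Now add $\operatorname{mas}$, which is additive and vanishes on α-disks. This gives (3.2).

The energy of each $v$ is at most $E$, because the domains of all components are non-negative. So $\nu(v)\ge2$ by (G2). ∎

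**Theorem 3.4.** *Let $J$ be generic and $E$-good, and fix a type of energy at most $E$.*

1. *Each $\mathcal M(\mathbf x,\mathbf y;\vec\rho,w)$ is finite.*
2. *If $J$ is clean, the ends of the space of index 2 strips modulo translation are exactly (e1)–(e5).*
3. *Triangles of index 0 form a finite set. The ends of the space of index 1 triangles are exactly (e1)–(e4).*

*Proof.* In (3.2), a nonconstant story contributes at least 1. A bubble attached to a constant story contributes at least 2, since generators do not lie in $P$. So in index 1 the limit is a single strip of the same type. This proves (1).

In index 2, suppose first that some story is nonconstant. If the limit is not a strip of the same type, then (3.2) leaves three possibilities.

- There are two stories, which is (e1).
- One cluster has $(n_Z,w_Z)=(2,0)$ or $(0,1)$. By (3.3), this is (e2) or (e3).
- There is one α-disk, with $\nu=2$ and $e_v=1$, and its attaching cluster has $(n_Z,w_Z)=(1,0)$. By (3.3), this is (e4).

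If all stories are constant, then there is exactly one nonconstant bubble. Cleanliness forces it to be an α-disk, and we get (e5). Proposition 3.2 now gives (2).

The argument for (3) is the same. The triangle contributes at least 0 and the total is at most 1, so nothing that contributes 2 can occur. ∎

## 4. Boundary degenerations

This section produces good, clean data. We first confine α-disks to a slab in the Jacobian, and then compute them in the limit where the α-circles are pinched.

### 4.1. The maximum principle

Let $j$ be standard. Cut $\Sigma$ along the α-circles and cap off with unit disks, using the collars. The result is a complex torus $\Sigma_0$. It contains the grid and, for each $k$, two disks with coordinates $\xi_k$ and $\eta_k$.

For $\epsilon=(\epsilon_1,\dots,\epsilon_{g-1})$, reglue by $\xi_k\eta_k=\epsilon_k^2$. The $k$-th *neck* is $\epsilon_k^2\le|\xi_k|\le1$, and $y_k=\xi_k/\epsilon_k$. After a radial identification of the necks, this is a standard structure $j(\epsilon)$ on $\Sigma$. We also allow $\epsilon_k=0$, which gives a nodal curve. All estimates below are uniform for $j$ in a compact family.

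Choose a basis $\omega_0,\dots,\omega_{g-1}$ of holomorphic differentials as follows.

- The form $\omega_0$ has period 0 on each $\alpha_l^c$ and period 1 on $\alpha_1$.
- For $k\ge1$, the form $\omega_k$ has period $2\pi i\delta_{kl}$ on $\alpha^c_l$ and purely imaginary periods on $\alpha_1$ and $\alpha_2$.

The last condition is arranged by adding a multiple of $\omega_0$. These forms extend continuously to the nodal curves, acquiring at most simple poles at the nodes. On the $l$-th neck, $\omega_k-\delta_{kl}\,d\xi_l/\xi_l$ is a combination of $d\xi_l$ and $d\eta_l$ with bounded coefficients [Fay73, Chapter III].

Let $A_\epsilon$ be the quotient of $\mathbb C^g$, with coordinates $u_0,\dots,u_{g-1}$, by the periods over all the α-curves. When every $\epsilon_k$ is positive, this is a $\mathbb Z^{g-1}$-cover of the Jacobian. The functions $H_k=\operatorname{Re}u_k$, for $k\ge1$, are well defined and pluriharmonic on $A_\epsilon$. Write $H=(H_1,\dots,H_{g-1})$.

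Base the Abel–Jacobi map at the divisor with $x=p$ and all $y_k=1$. On a product region

$$O=V\times\{\,|\log|y_k||<C'\ \text{for all }k\,\}$$

this map lifts to $A_\epsilon$. As $\epsilon\to0$, the lift converges smoothly to the embedding

$$(x,y)\longmapsto\Big(\int_p^x\omega_0,\ \ \log y_k+\int_p^x\omega_k\Big). \tag{4.1}$$

In particular, there is a constant $C$ such that $|H|<C$ on a fixed neighborhood of $L$, for all small $\epsilon$. The *slab* is $N_\epsilon=\{|H|<C\}\subset A_\epsilon$.

**Lemma 4.1.** *For suitable $C'$ and all small positive $\epsilon$, the Abel–Jacobi map identifies an open subset of $X$ biholomorphically with $N_\epsilon$, and $D\cap N_\epsilon\subset O$. No nonconstant sphere meets $N_\epsilon$. Every holomorphic disk whose boundary lies in the fixed neighborhood of $L$ is contained in $N_\epsilon$.*

*Proof.* Put $\ell_k=2|\log\epsilon_k|$. Let $\phi_k:\Sigma\to\mathbb R/\ell_k\mathbb Z$ equal $\log|\xi_k|$ on the $k$-th neck and 0 elsewhere. Along a path that crosses the necks a bounded number of times, $\operatorname{Re}\int\omega_k$ equals the change in $\phi_k$, up to $O(1)$.

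So the deck group shifts $H$ by a lattice whose $k$-th basis vector is $\ell_k$ times the $k$-th unit vector, up to $O(1)$. Consider the largest coefficient of a lattice vector. We see that nonzero lattice vectors are long, so every slab of fixed width embeds in the Jacobian. We also see that only boundedly many deck transformations are needed to bring the image of a divisor into the slab. Therefore a divisor $\sum x_i$ that maps into the slab satisfies

$$\sum_i\phi_k(x_i)\equiv\ell_k/2+O(1)\pmod{\ell_k}\qquad\text{for all }k. \tag{4.2}$$

Such a divisor has a point in each of the $g-1$ necks. If it also contains a point $x\in V$, then it has exactly one point in each neck, and $\log|y_k|=O(1)$ there. Thus it lies in $O$, for a suitable $C'$ independent of $\epsilon$. This proves the claim about $D$. By (4.1), the coordinate $u_0$ of this divisor is close to $\int_p^x\omega_0$, modulo periods.

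A linear system of positive dimension has a member through every point of $V$. Applying the previous sentence to two different points of $V$ gives a contradiction. So every divisor over the slab is nonspecial, and the Abel–Jacobi map is biholomorphic there.

The Abel–Jacobi map is constant on spheres, so no nonconstant sphere meets the slab. Finally, a disk lifts to $A_\epsilon$, and we may choose the lift so that $|H|<C$ on its boundary. The maximum principle gives the same bound in its interior. ∎

### 4.2. Counting the disks

When some $\epsilon_k$ vanish, we still define $L$ and $D$ in the slab by means of the embedding of $O$.

**Proposition 4.2.** *Fix $E$ and a compact family of standard structures $j$. There is an $\epsilon_*>0$ such that $j(\epsilon)$ is $E$-good whenever all $\epsilon_k\in(0,\epsilon_*]$. Moreover, (G1) and (G2) hold in $N_\epsilon$ whenever all $\epsilon_k\in[0,\epsilon_*]$.*

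*Proof.* By Lemma 4.1, it suffices to work in the slab, where there are no nonconstant spheres.

*Step 1: the limit $\epsilon=0$.* The coordinate $u_0$ maps $A_0$ onto $\Sigma_0$. Put $h_k=\operatorname{Re}\int_p\omega_k$, which is a single-valued function near the grid. By (4.1),

$$L=\{u_0\in\text{grid},\ H_k=h_k(u_0)\text{ for all }k\},\qquad D=\{u_0=p\}.$$

An α-disk therefore consists of a holomorphic disk $u_0$ with boundary on the grid, together with holomorphic functions $u_k$ whose real parts are prescribed on the boundary. Each $u_k$ exists and is unique up to an imaginary constant. In particular, $u_0$ is nonconstant.

Both circles of the grid have rotation number zero in the flat torus $\Sigma_0$. So the Gauss–Bonnet formula gives

$$\nu=2+\#\{\text{boundary critical points}\}+2\,\#\{\text{interior critical points}\},$$

where critical points of $u_0$ are counted with multiplicity and corners are excluded. Thus $\nu\ge2$, with equality exactly when $u_0$ is a tiling. By uniformization, each tiling has a unique holomorphic representative up to reparametrization.

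The lifts of a tiling form a free orbit of the torus that translates the $\operatorname{Im}u_k$. This gives the assertions of (G3) about evaluation. The linearized operator is triangular. Its first diagonal entry is identified, by $du_0$, with the Cauchy–Riemann operator on the tangent bundle of the disk. The others are Dirichlet problems. All of them are surjective, so the lifts are transversally cut out.

*Step 2: the Maslov index and the area.* Identify $A_\epsilon$ with $A_0$ by diffeomorphisms that respect the embeddings of $O$ and under which the complex structures converge. Then $L$ and $D$ are fixed, and all α-disks lie in a fixed compact set.

The form $du_0\wedge\dots\wedge du_{g-1}$ trivializes the canonical bundle. The phase of its fourth power on $L$ is null-homotopic, again because the rotation numbers vanish. So every α-disk has $\operatorname{mas}=0$.

Extend $h_k$ from the grid to a smooth function $\tilde h_k$ on $\Sigma_0$, and let $\Omega_0$ be an area form on $\Sigma_0$. For large $K$, the form

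$$K\,u_0^*\Omega_0+d\sum_k\big(H_k-\tilde h_k(u_0)\big)\,d\operatorname{Im}u_k$$

tames the limiting complex structure, and hence the nearby ones. The primitive in the second term vanishes on $L$. So the area of a disk is a constant times the degree of $u_0$. It follows that no α-disk lies in $D$, and that the energy bounds the area.

*Step 3: small $\epsilon$.* Only finitely many types have energy at most $E$. Take α-disks $v_n$ of one such type, with $\epsilon\to0$. A subsequence converges to a tree of disks in $A_0$, with $r\ge1$ nonconstant components. Choose one of these as the base of the tree. The computation of $\nu$ in Lemma 3.3, together with Step 1, gives

$$\nu(v_n)\ge 2+(r-1)+\sum_Z(n_Z+2w_Z-1).$$

This proves (G2) for small $\epsilon$. If $\nu(v_n)=2$, the limit is a single disk of the same type.

The limiting moduli spaces are compact and transversally cut out. So the implicit function theorem identifies them with the moduli spaces for small $\epsilon$, and the evaluation maps are $C^1$-close. This includes the ends of an edge, if we use $|\zeta|^{2/a}$ as the coordinate near a corner of length $a$; see (3.1). The evaluation maps therefore remain diffeomorphisms, which proves (G3). ∎

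**Lemma 4.3.** *Every $E$-good complex structure is the value $j_1$ of a generic, clean datum. The datum may be taken independent of $s$ on prescribed small disks disjoint from the curves.*

*Proof.* Choose $j_0$ by stretching along all $g$ of the β-circles. Repeat the construction of Section 4.1 with $g$ differentials, normalized on those circles. By (4.2), a divisor in the resulting slab has a point in each of $g$ necks, so it does not contain $p$. By the maximum principle, disks with boundary on $T_\beta$ and spheres meeting $T_\beta$ miss $D$. Their domains are multiples of $[\Sigma]$, so they are constant.

A generator $\sum x_i$ that lies on a nonconstant sphere is a special divisor. This means that $\det(\omega_a(x_i))=0$, which defines a complex hypersurface in the Teichmüller space of pointed curves. The structures $j_0$ and $j_1$ avoid this hypersurface, so a generic path between them does too. ∎

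## 5. The module $CFA^-$

We now define the module and prove Theorem 1.1. We then treat the moves of Lemma 2.2 and deduce Theorem 1.2.

### 5.1. The definition and the structure equation

For a generic $E$-good datum $J$, define operations $m^J$ in energy at most $E$ by Formula (1.1) with $U=1$. Set the operations of higher energy to zero, and extend unitally.

**Proposition 5.1.** *If $J$ is also clean, then $m^J$ is an $E$-module.*

*Proof.* Relations with an idempotent input follow from unitality. For inputs $(\mathbf x,\vec\rho)$ and weight $w$, count the ends in Theorem 3.4(2).

The ends (e1) give the composites of two module operations. The ends (e2) give the terms containing $\mu_2^0$, and the ends (e3) give those containing $\mu_0^1$.

By (G3), each tiling provides exactly one disk that can be attached at a given corner of a given strip. So the ends (e4) give the terms containing an extended operation.

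By unitality, a centered operation contributes only through $m_2^0(\mathbf x,\mu_n^w(\vec\rho))$. By (G3), each tiling of type $(\vec\rho,w)$ provides exactly one disk whose root edge passes through $\mathbf x$. So this term counts the ends (e5).

The total number of ends is even, which is the relation. ∎

Choose a standard $j$ and a sequence $\epsilon^{(n)}\to0$. Choose generic, clean data $J_n$ whose values at $s=1$ are $j(\epsilon^{(n)})$. By Proposition 4.2 and Lemma 4.3, we may take $J_n$ to be $E_n$-good with $E_n\to\infty$. Pass to a subsequence as in Lemma 2.4(1), and let $M(\mathcal H)$ be the limit. Define $CFA^-(\mathcal H)$ by applying Lemma 2.3 to $M(\mathcal H)$.

*Proof of Theorem 1.1.* The module is unital and $U$-equivariant by construction, and its operations are given by (1.1). Generators joined by a domain represent the same spin$^c$ structure [LOT18, Section 4.3], which gives the splitting.

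The operations that survive at $U=0$ count the strips that miss the basepoint. These are embedded by (A1), and their corners are the Reeb chords of [LOT18]. So in energy at most $E_n$, the data $J_n$ give the operations of $\widehat{CFA}(\mathcal H;J_n)$. All of these modules are homotopy equivalent to one fixed model [LOT18, Chapter 7]. The proof of Lemma 2.4(2) shows that their limit is too. ∎

### 5.2. Invariance under β-equivalence and changes of complex structure

**Lemma 5.2.** *Let $\mathcal H$ and $\mathcal H'$ be provincially admissible and β-equivalent. Let $J$ and $J'$ be generic, $E$-good data for them with the same $j_1$. Then there is an $E$-equivalence $m^J\to m^{J'}$.*

*Proof.* By Section 2.1, we may assume that the triple $(\alpha,\beta,\beta')$ is provincially admissible, and then compose two maps. Choose a generic family of complex structures over the triangle. Take it to equal $j_1$ near the α-edge, and to equal $J$ and $J'$ near the two ends of that edge.

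The group $HF^-(\#^gS^1\times S^2)$ in the torsion spin$^c$ structure surjects onto $\widehat{HF}$. So there is a homogeneous cycle $\Theta=\sum_kt^k\Theta_k$ in $CF^-(\beta,\beta';p)$, with the variable written $t$, such that $\Theta_0$ represents the top class.

Let $f^w_{1+n}(\mathbf x,\vec\rho)$ count the index 0 triangles with inputs $\mathbf x$ and $\Theta_k$ and with type $(\vec\rho,w-k)$, summed over $k$. Now count the ends in Theorem 3.4(3).

Breaking at the $(\beta,\beta')$ vertex contributes zero, since $\Theta$ is a cycle. Breaking at the other two vertices gives the composites of $f$ with $m^J$ and $m^{J'}$. The ends (e2)–(e4) give the terms containing an algebra operation, as in Proposition 5.1. Centered operations contribute nothing, by unitality. So $f$ satisfies the homomorphism relations in energy at most $E$.

The component $f_1^0$ is the triangle map of Section 2.1, so it is a quasi-isomorphism. ∎

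**Lemma 5.3.** *Let $J$ be $E$-good. Suppose that, in energy at most $E$, it has no nonconstant strips of index at most 0, and its index 1 strips are transversally cut out. Then all data close enough to $J$ give the same counts in energy at most $E$.*

*Proof.* Take index 1 strips of a fixed type, for data converging to $J$. By (3.2), a subsequence converges to an index 1 strip of that type for $J$. Now apply the implicit function theorem. ∎

**Proposition 5.4.** *Let $\mathcal H$ and $\mathcal H'$ be provincially admissible and β-equivalent. Fix $E$ and standard structures $j$ and $j'$. For all small $\epsilon$ and $\epsilon'$, and for any generic data $J$ and $J'$ ending at $j(\epsilon)$ and $j'(\epsilon')$, there is an $E$-equivalence $m^J\to m^{J'}$.*

*Proof.* Join $j$ to $j'$ by a path of standard structures. By Proposition 4.2, the structures $j(\epsilon)$ and $j'(\epsilon')$ are joined by a path of $E$-good structures.

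By Lemma 5.2, any two generic data over the same point of this path are related by $E$-equivalences in both directions. By Lemma 5.3, the same is then true of data over sufficiently close points. Cover the path by finitely many such intervals and compose. ∎

### 5.3. Stabilization invariance

Let $\mathcal H'$ be the stabilization of $\mathcal H$ along $\gamma$. After an isotopy, the ends of $\gamma$ lie outside the collars and necks. Choose coordinates $\xi$ and $\eta$ centered at these ends, in which $\gamma$ is the positive real axis.

Let $J$ be a generic datum that ends at $j(\epsilon)$ and is independent of $s$ near these two points. Plumbing by $\xi\eta=\delta^2$ gives a datum $J(\delta)$ for $\mathcal H'$. In the coordinate $y=\xi/\delta$ on the new neck, $\alpha_g^c$ is the unit circle and $\beta_{g+1}$ is the positive real axis. Assume that $\epsilon$ is small enough for Proposition 4.2 to apply, with energy $E$, to both diagrams.

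**Proposition 5.5.** *For small $\delta$, the datum $J(\delta)$ satisfies the hypotheses of Lemma 5.3, and its counts in energy at most $E$ agree with those of $J$.*

*Proof.* We describe divisors in the new neck by the equation

$$\xi F(\xi)=\delta\,\kappa\,G(\eta), \tag{5.1}$$

where $F$ and $G$ are monic polynomials and $\kappa\in\mathbb C^*$. For $\delta>0$, comparing Laurent coefficients shows that this is a chart on the divisors of degree $\deg F+\deg G+1$. Suppose $F(0)G(0)\ne0$. As $\delta\to0$, the solutions of (5.1) tend to the roots of $F$, the roots of $G$, and the single point $y=\kappa G(0)/F(0)$ of the neck.

*Step 1: gluing.* Let $u$ be an index 1 strip for $J$. We seek a meromorphic function $y$ on the strip with these properties:

- its poles are the points where $u$ meets $\xi=0$, and its zeros are the points where $u$ meets $\eta=0$, with multiplicity;
- $|y|=1$ on the α-edge and $y>0$ on the β-edge; and
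- $y\to1$ at both ends.

Divide by a fixed smooth function with this behavior and take logarithms. The problem becomes an inhomogeneous $\bar\partial$-equation with imaginary boundary values on one edge and real boundary values on the other. Its operator is that of a constant strip, and is invertible. So $y$ exists and is unique.

Cut out small disks around the zeros and poles of $y$. Over these disks, describe the nearby sheets by holomorphic families $(F,G,\log\kappa)$ as in (5.1). Elsewhere, describe the extra sheet by $y$. The matching conditions extend continuously to $\delta=0$. There the linearization is triangular, and its diagonal entries are the operator of $u$, modulo translation, and the invertible operator above.

Patching gives a unique nearby strip for $J(\delta)$, and it is transversally cut out. It has the same type and index as $u$.

*Step 2: compactness.* Let $\delta_n\to0$, and let $u_n'$ be nonconstant strips for $J(\delta_n)$ of a fixed type, with energy at most $E$ and index at most 1. A subsequence converges, away from the new neck, to a broken curve over $\Sigma$.

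Over the α-edge, one of the $g+1$ sheets lies on the collapsing circle. So the part of each story that is not contained in fibers has degree $g$. Each of $\beta_1,\dots,\beta_g$ carries one of its sheets, which leaves none for $\gamma$. This part is therefore a strip $u$ for $\mathcal H$. The components contained in fibers have domains that are multiples of $[\Sigma]$, since neither the α-curves nor $\beta\cup\gamma$ separate $\Sigma$.

Away from finitely many *exceptional points* of each story, the extra sheet lies in the neck and is a holomorphic function $y_n$. These functions omit $0$ and $\infty$. They have bounded valence, because the domains are bounded, and they have modulus one on the α-edge. By reflection and Montel's theorem, a subsequence converges to a function $y$ that is neither $0$ nor $\infty$. Bounded valence implies that $y$ is meromorphic on the whole strip and tends to 1 at the ends.

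We claim that (3.2) holds for $u_n'$, with the strips $u$ as the stories. There are two kinds of points to consider.

At a point of the α-edge, $u_n'$ maps a small semicircle close to the tori. By Lemma 4.1, the enclosed half-disk lies in the slab for $\mathcal H'$. These slabs converge to $N_{(\epsilon,0)}$, and the area of the half-disk is bounded as in Step 2 of Proposition 4.2. So we may take the Gromov limit there. By Proposition 4.2 its bubbles satisfy (G1) and (G2), and the local count in Lemma 3.3 applies unchanged.

Around any other exceptional point, take a small circle, or a semicircle ending on the β-edge. Use $u$ and (5.1) to fill in the restriction of $u_n'$ to this curve. The only possible obstruction is the winding number of $\kappa$. It vanishes, because $u_n'$ itself fills in the curve and $[\alpha_g^c]$ has infinite order in $H_1(\mathrm{Sym}^{g+1}\Sigma')=H_1(\Sigma')$ modulo the β-curves.

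The extra coordinate contributes nothing to $\operatorname{mas}$ of the filled-in map. That map differs from $u_n'$ by classes of spheres and β-disks. Their total degree is the total degree $k$ of the fiber components at these points, so they contribute $2k$. This proves the claim.

The index is at most 1. As in Theorem 3.4(1), it follows that the index equals 1 and that the limit is a single strip $u$, of the same type, with no bubbles or fiber components. Over each small disk, $u_n'$ is then given by holomorphic functions $(F_n,G_n,\log\kappa_n)$. These converge on the boundary circle, and hence on the disk. So $y$ is the function of Step 1, and $u_n'$ is eventually the strip constructed there. ∎

### 5.4. The invariance theorem

*Proof of Theorem 1.2.* By Lemmas 2.3 and 2.4, it suffices to find an $E$-equivalence $M(\mathcal H)\to M(\mathcal H')$ for every $E$, when the diagrams differ by one of the moves in Lemma 2.2. For large $n$, these two modules agree in energy at most $E$ with $m^{J_n}$ and $m^{J_n'}$.

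For a β-equivalence, apply Proposition 5.4. Taking $\mathcal H=\mathcal H'$ shows that the module is independent of $j$, of the data and of the subsequence.

Two choices of collars agree near the α-curves after a diffeomorphism that preserves those curves and is isotopic to the identity. So a change of collars amounts to a β-isotopy. This also gives invariance under diffeomorphisms.

For a stabilization, choose the $J_n$ independent of $s$ near the ends of $\gamma$. Take $n$ large and then $\delta$ small. By Proposition 5.5 and Lemma 5.3, the operations $m^{J_n}$ agree in energy at most $E$ with those of a generic perturbation of $J_n(\delta)$. Proposition 5.4 relates these to $M(\mathcal H')$.

All of these maps preserve spin$^c$ structures. For the stabilization this is immediate. For the triangle maps it holds because $\Theta$ lies in the torsion spin$^c$ structure. So the argument applies to each summand. ∎

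**Remark 5.6.** The module constructed here is homotopy equivalent to the module $CFA^-$ of [LOT23]. This comparison does use that paper.

Fix $E$. As remarked at the end of [LOT23, Section 6], their module can be computed up to a fixed order from a single translation-invariant almost complex structure, provided that a certain separating curve is sufficiently pinched. Choose $j$ with this property, and then stretch along the α-circles. For a generic datum, rigid strips meet $D$ transversally in their interior, so the two constructions count the same curves in energy at most $E$.

Proposition 5.4 and their invariance theorem therefore give an $E$-equivalence between the two modules at $U=1$, for every $E$. In both modules the power of $U$ is determined as in (1.1). Lemmas 2.3 and 2.4 complete the comparison.
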